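# One negative weight: a short proof of the Bienstock–Zuckerberg lower bound for matchings, and the exact rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au and Tunçel proved that the polyhedral Bienstock–Zuckerberg operator BZ, and their stronger version BZ′, need at least $\sqrt{2n}-\frac32$ rounds to reach the matching polytope of $K_{2n+1}$. We give a one-page, self-contained proof of the stronger bound $n-1$. The certificate is the uniform distribution on maximum matchings, with a small negative weight added on the empty matching. A little more work shows that the BZ′-rank is exactly $2n-2$ for $n\ge2$. The same method shows that the fractional stable set polytope of $K_N$ has BZ′-rank exactly $\lfloor N/2\rfloor-1$ for $N\ge6$.

## 1. Introduction

For a polytope $P\subseteq[0,1]^E$, let $P_I$ be the convex hull of its 0/1 points. The *rank* of $P$ for a lift-and-project operator $\Gamma$ is the least $k\ge1$ with $\Gamma^k(P)=P_I$. For a graph $G=(V,E)$, put

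$$MT(G)=\Big\{x\in[0,1]^E:\ \sum_{e\ni v}x_e\le1\ \text{ for all } v\in V\Big\}.$$

Its integer hull is the matching polytope. We study the polyhedral operator BZ of Bienstock and Zuckerberg [5] and its strengthening BZ′ by Au and Tunçel [1]. Levels are numbered as in [1].

### Previous results

The headline result of [1] is the following.

**Theorem** (Au–Tunçel [1, Theorem 6]). *The BZ′-rank of $MT(K_{2n+1})$, and hence its BZ-rank, is at least $\lceil\sqrt{2n}-\frac32\rceil$.*

Their proof has four ingredients:

1. A general comparison theory for lift-and-project operators, which relates BZ′ to a strengthened Sherali–Adams operator SA′.
2. A structural analysis of the walls and tiers that BZ′ generates for matchings.
3. A comparison of SA′ with the Sherali–Adams operator SA.
4. The theorem of Mathieu and Sinclair [11] that $MT(K_{2n+1})$ has SA-rank $2n-1$, which rests on a detailed analysis of the lifted linear program.

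The best upper bound in [1] on the BZ′-rank is $2n-1$. For the polytope

$$FRAC(K_N)=\{x\in[0,1]^N:x_i+x_j\le1\text{ for } i\ne j\},$$

[1, Theorem 8] places the rank between $\lceil N/2\rceil-2$ and $\lceil (N+1)/2\rceil$.

I know of no later simplification or improvement of these bounds. The follow-up papers [2, 3] treat other polytopes or other operators. The recent paper [7] still refers to [1, 11] for lift-and-project ranks of the matching polytope.

### What is new

**Theorem 1.** *For every $n\ge1$, the BZ′-rank and the BZ-rank of $MT(K_{2n+1})$ are at least $n-1$.*

Since $n+\frac12\ge\sqrt{2n}$, we have $n-1\ge\lceil\sqrt{2n}-\frac32\rceil$. So Theorem 1 contains the Au–Tunçel theorem for every $n$.

The whole proof is in Section 3. It uses none of the four ingredients above and no outside theorem. The only facts about matchings that it needs are two union bounds. The same argument also reproves the Mathieu–Sinclair lower bound.

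Sections 4 and 5, which are not needed for Theorem 1, determine both ranks exactly.

**Theorem 2.** *For $n\ge2$, the BZ′-rank of $MT(K_{2n+1})$ is exactly $2n-2$.*

**Theorem 3.** *For $N\ge3$, the BZ′-rank of $FRAC(K_N)$ is at least $\lfloor N/2\rfloor-1$. Equality holds for $N\ge6$.*

The lower bounds in both theorems also hold for BZ.

### The idea

Start with the uniform distribution on maximum matchings and move slightly *away* from the empty matching. The expected size now exceeds $n$, and all equations of the lifted program still hold. An inequality can fail only if it is strict at the empty matching and tight at every maximum matching.

But when an inequality is strict at the empty matching, this is forced by the absence of a few edges, and possibly by one vertex being unmatched. Some maximum matching also avoids those edges and that vertex. So no inequality fails.

Viewing lifted solutions as signed measures goes back to [10] and [5]. Signed measures with a single negative atom appear in the study of the Lasserre hierarchy by Kurpisz, Leppänen and Mastrolilli [9]. Our witnesses are certificates in the sense of query complexity, where they are a standard tool against nonnegative combinations of conjunctions (see, for example, [4]).

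## 2. The operator

This section restates the definition of BZ′ from [1, Section 2], writing events as indicator functions.

Let $P=\{x\in[0,1]^E:Ax\le b\}$ with $A\ge0$ and $b>0$. Identify each set $M\subseteq E$ with its 0/1 vector, and call $M$ *feasible* if this vector lies in $P$. The empty set is feasible. Fix $k\ge1$.

**Tiers.** The details of the next three definitions matter only for our upper bounds.

- An *obstruction* is a subset $O$ of the support $R_i$ of some row $i$ of $A$ such that $\sum_{e\in O}A_{ie}>b_i$, and either $|O|\le k+1$ or $|O|\ge|R_i|-k-1$.
- A *wall* is a singleton, or a set $\bigcup_{i\ne j}(O_i\cap O_j)$ for obstructions $O_1,\dots,O_\ell$ with $2\le\ell\le k+1$.
- A *tier* is a subset of a union of $k$ walls.

**Indices.** An *index* is a 0/1 function of $M\subseteq E$ of one of the following two kinds. In each case, the sets in the brackets are disjoint and their union is a tier.

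- $[S,T]$, where $|T|\le k$. This is the indicator of "$S\subseteq M$ and $T\cap M=\emptyset$".
- $[S,T,U]$, where $|T|<k$ and $|U|\ge q:=k+1-|T|$. This is the indicator of "$S\subseteq M$, $T\cap M=\emptyset$ and $|U\setminus M|\ge q$".

In [1] these are written $S|_1\cap T|_0$ and $S|_1\cap T|_0\cap U|_{<|U|-q+1}$.

If $|U|=q$, then $[S,T,U]=[S,T\cup U]$, and this index receives the constraints for both forms. Thus $|T|\le k+1$ for every index of the form $[S,T]$. The functions $1=[\emptyset,\emptyset]$, $x_e=[\{e\},\emptyset]$ and $\bar x_e=[\emptyset,\{e\}]$ are indices.

**Constraints.** A *lifted solution* is a real symmetric matrix $Y$, with rows and columns labelled by the indices, that satisfies (B1)–(B4).

**(B1)** $Y[1,1]=1$.

**(B2)** $Y[\alpha,\beta]$ depends only on the product $\alpha\beta$. It is $0$ if $\operatorname{conv}(\alpha^{-1}(1))\cap\operatorname{conv}(\beta^{-1}(1))\cap P=\emptyset$.

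The remaining constraints are imposed in every column $\beta$. To read a linear expression *in column $\beta$*, replace each index $\alpha$ in it, including the constant $1$, by $Y[\alpha,\beta]$.

**(B3)** For all $e\in E$ and all indices $[S,T]$ and $[S,T,U]$, the following equations hold in every column:

$$
\begin{aligned}
x_e+\bar x_e&=1,\\
[S,T]&=[S,T\setminus\{f\}]-[S\cup\{f\},T\setminus\{f\}]\qquad(f\in T),\\
[S,T,U]&=[S,T]-\sum_{J\subseteq U,\ |J|<q}[S\cup(U\setminus J),\,T\cup J].
\end{aligned}
$$

**(B4)** The following expressions, which we call *slacks*, are nonnegative in every column.

| Type | Slack | Range |
|---|---|---|
| (a) | $\alpha$ | every index $\alpha$ |
| (b) | $1-\alpha$; $\ x_e-\alpha$ for $e\in S$; $\ \bar x_e-\alpha$ for $e\in T$ | $\alpha=[S,T]$ or $[S,T,U]$ |
| (c) | $\sum_{e\in S}\bar x_e+\sum_{e\in T}x_e-1+\alpha$ | $\alpha=[S,T]$ |
| (d) | $\sum_{e\in U}\bar x_e-q\alpha$ | $\alpha=[S,T,U]$ |
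| (e) | $\sum_{e\in O}\bar x_e-1$ | every obstruction $O$ |
| (f) | $b_i-\sum_eA_{ie}x_e$ | every row $i$ |

Finally,

$$\mathrm{BZ}'^k(P)=\{(Y[x_e,1])_{e\in E}: Y\text{ is a lifted solution}\}.$$

In the labels of [1], (B1) is (BZ′1), and (B2) is (BZ′3) together with (BZ′4). Conditions (B3) and (B4) are the equations and the inequalities of (BZ′2), with (c) and (e) rewritten using $x_e+\bar x_e=1$.

The equations (B3) are identities between functions, and every slack is nonnegative as a function on feasible sets. Hence, for each feasible $M$, the matrix

$$Y^M[\alpha,\beta]=\alpha(M)\beta(M)$$

is a lifted solution. We have $P_I\subseteq \mathrm{BZ}'^k(P)\subseteq P$.

## 3. Proof of Theorem 1

Call $Z\subseteq E$ a *witness* for a function $s$ if $s(M)>0$ for every $M$ disjoint from $Z$.

**Lemma 4.** *Every slack $s$ of type (a)–(e) with $s(\emptyset)>0$ has a witness of size at most $k+2$. For type (a), size at most $k+1$ suffices.*

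*Proof.* In (a), $\alpha(\emptyset)>0$ forces $S=\emptyset$. Take $T$, together with $q$ elements of $U$ if $\alpha=[S,T,U]$. In (e), $s(\emptyset)=|O|-1>0$, and we take two elements of $O$.

For (b)–(d), suppose first that $S=\emptyset$, so that $\alpha(\emptyset)=1$. Then the slacks (b) and (c) vanish at $\emptyset$. In (d), $s(\emptyset)=|U|-q>0$, and we take $q+1\le k+2$ elements of $U$.

Now suppose that $S$ contains an element $g$, so that $\alpha(M)=0$ whenever $g\notin M$. The slack $x_e-\alpha$ vanishes at $\emptyset$. For $1-\alpha$ take $\{g\}$, and for $\bar x_e-\alpha$ take $\{g,e\}$. In (c), $s(\emptyset)=|S|-1>0$, and we take two elements of $S$. In (d), take $g$ and one element of $U$. ∎

Let $\nu$ be the largest size of a feasible set, and assume $\nu\ge1$. A *maximum set* is a feasible set of size $\nu$.

**Proposition 5.** *Suppose that:*

- **(H1)** *every set of at most $2k+3$ elements is disjoint from some maximum set;*
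- **(H2)** *for each row of $Ax\le b$, every set of at most $k+1$ elements is disjoint from some maximum set that satisfies this row strictly.*

*Then $\mathrm{BZ}'^k(P)\ne P_I$.*

*Proof.* Let $\mathbf M$ be a uniformly random maximum set. For $\varepsilon>0$, put

$$L(f)=(1+\varepsilon)\,\mathbb E f(\mathbf M)-\varepsilon f(\emptyset),\qquad Y[\alpha,\beta]=L(\alpha\beta).\tag{1}$$

The matrix $Y$ is an affine combination of the lifted solutions $Y^M$. So it is symmetric and satisfies all the equations (B1)–(B3).

Condition (B4) says that $L(f)\ge0$ for each product $f=s\beta$ of a slack $s$ and an index $\beta$. Such an $f$ is nonnegative on feasible sets. If $f(\emptyset)=0$, then $L(f)\ge0$ at once.

Otherwise $s(\emptyset)>0$ and $\beta(\emptyset)>0$. By Lemma 4, $\beta$ has a witness $Z$ with $|Z|\le k+1$.

- If $s$ has type (a)–(e), it has a witness $Z'$ with $|Z'|\le k+2$. By (H1), some maximum set avoids $Z\cup Z'$.
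- If $s$ has type (f), then by (H2) some maximum set avoids $Z$ and has $s>0$.

In both cases $f$ is positive at some maximum set. Hence $\mathbb Ef(\mathbf M)>0$, and $L(f)>0$ for all small $\varepsilon$.

There are finitely many products $s\beta$, so $Y$ is a lifted solution for some $\varepsilon>0$. Its projection has coordinate sum $\sum_eL(x_e)=(1+\varepsilon)\nu>\nu$, and therefore lies outside $P_I$. ∎

**The original operator.** Proposition 5 holds for BZ too, since BZ is weaker than BZ′. One can also see this directly from the definition of BZ in [1, Appendix A]. Its indices have the two forms above, with $|T|\le k$ and $|T|+q\le k+1$ respectively, although $S,T,U$ may overlap. Its inequalities have types (a)–(f), and its equations hold for every $Y^M$. The proof used nothing else.

*Proof of Theorem 1.* Let $P=MT(K_{2n+1})$. The maximum sets are the matchings with $n$ edges.

A uniformly random maximum matching contains a given edge with probability $n/\binom{2n+1}2=1/(2n+1)$. A uniformly random perfect matching of $K_{2n+1}-v$ contains a given edge with probability at most $1/(2n-1)$. The union bound gives two facts.

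- **(U1)** Any set of at most $2n$ edges is avoided by some maximum matching.
- **(U2)** For each vertex $v$, any set of at most $2n-2$ edges is avoided by some maximum matching that leaves $v$ unmatched.

So (H1) and (H2) hold whenever $1\le k\le n-2$. By Proposition 5, the rank is at least $n-1$. ∎

**Remark (the Mathieu–Sinclair lower bound).** Level $k$ of Sherali–Adams asks for a linear functional with $L(1)=1$ and $L(s\cdot[S,T])\ge0$ whenever $|S|+|T|\le k$. Here $s$ is $x_e$, $\bar x_e$ or $1-\sum_{e\ni v}x_e$.

Let $k\le2n-2$. By (U1) and (U2), any such product that is positive at $\emptyset$ is positive at some maximum matching. So the functional in (1) is feasible for small $\varepsilon$, and the SA-rank is at least $2n-1$.

## 4. The exact rank for matchings

### 4.1 The lower bound

We only need to sharpen (U1). The next lemma follows from the Erdős–Gallai theorem on matchings [8], but a direct proof is short.

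**Lemma 6.** *Any set of at most $4n-3$ edges of $K_{2n+1}$ is avoided by some matching with $n$ edges.*

*Proof.* Let $Z$ be an inclusion-minimal edge set that meets every matching with $n$ edges, and let $G=K_{2n+1}-Z$. By minimality, a maximum matching $M$ of $G$ has exactly $n-1$ edges. Let $W$ be the set of three vertices that it misses. The three edges inside $W$ lie in $Z$.

Let $ab\in M$. No two edges of $G$ between $\{a,b\}$ and $W$ are disjoint, since otherwise $M$ could be enlarged. So these edges form a star. Either there are at most two of them, or there are exactly three and they share an end, say $a$. In the second case call $ab$ *heavy*. Of the six pairs between $\{a,b\}$ and $W$, the set $Z$ contains three if $ab$ is heavy, and at least four otherwise.

If $ab$ and $a'b'$ are distinct heavy edges, then $bb'\in Z$. Otherwise we could replace them by $wa$, $bb'$ and $a'w'$, for distinct $w,w'\in W$. Hence, if there are $h$ heavy edges,

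$$|Z|\ \ge\ 3+4(n-1)-h+\binom h2\ \ge\ 4n-2.\qquad∎$$

For $1\le k\le2n-3$, Lemma 6 gives (H1) and (U2) gives (H2). So the BZ′-rank and the BZ-rank are at least $2n-2$.

The same bound holds for the fractional stable set polytope of the line graph of $K_{2n+1}$, which improves [1, Corollary 7]. Its feasible sets are again the matchings. Its rows are $x_e+x_f\le1$, so (H2) follows from (H1) by also avoiding $e$ and $f$.

### 4.2 The upper bound

The next lemma holds for any $P$ as in Section 2.

**Lemma 7.** *For every lifted solution $Y$ there is a linear functional $L$, on the space of real functions on feasible sets, such that $Y[\alpha,\beta]=L(\alpha\beta)$ for all indices $\alpha,\beta$.*

*Proof.* Write $x_I=\prod_{e\in I}x_e$. The $x_I$ with $I$ feasible form a basis of this space, because the inclusion matrix is unitriangular. The other $x_I$ vanish on feasible sets.

Set $L(x_{I\cup J})=Y[x_I,x_J]$ for all tiers $I,J$, and set $L=0$ on the remaining basis elements. This is well defined by (B2): the entry depends only on $I\cup J$, and since $A\ge0$ it vanishes when $I\cup J$ is infeasible.

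Subsets of tiers are tiers. So repeated use of (B3) writes each index as a linear combination of monomials $x_I$ with $I$ a tier. The same combination is valid for functions, for rows of $Y$, and by symmetry for columns of $Y$. Expanding both $\alpha$ and $\beta$ proves the claim. ∎

In particular, $L(1)=1$ and $L(s\beta)\ge0$ for every slack $s$ and index $\beta$.

Now let $P=MT(K_{2n+1})$ with $n\ge2$, and let $k=2n-2$. We first show that

$$[S,T]\text{ is an index for all disjoint } S,T \text{ with } |S|+|T|\le2n-1.\tag{2}$$

Any two edges $e,f$ at a common vertex form a wall. Indeed, if $g$ is a third edge at that vertex, then $\{e,f\}$ and $\{e,f,g\}$ are obstructions. Any set of $k+1=2n-1>n$ edges contains two adjacent edges, so it is a union of $k$ walls. This gives (2) when $|T|\le k$. If $|T|=k+1$, then $S=\emptyset$ and $[\emptyset,T]=[\emptyset,\emptyset,T]$, so (2) holds in this case too.

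By (2), level $2n-2$ of BZ′ contains level $2n-1$ of Sherali–Adams, which Mathieu and Sinclair [11] showed to be exact. For completeness we prove exactness directly.

We use Edmonds' theorem [6]: $P_I$ consists of the points of $P$ that put total weight at most $m$ on the edges inside $W$, for every $m\ge1$ and every set $W$ of $2m+1$ vertices.

Take a lifted solution and its functional $L$ from Lemma 7. Fix such a set $W$, and let $t=t(M)$ be the number of edges of $M$ inside $W$. We must show that $L(t)\le m$.

Let $I$ be a matching inside $W$ with $i<m$ edges, and let $u,v\in W$ be distinct vertices missed by $I$. Let $T$ consist of the edges from $u$ to the $2m-1-2i$ vertices of $W\setminus\{u,v\}$ missed by $I$. By (2), $[I,T]$ is an index. The expression

$$d=1-\sum_{w\in W\setminus\{v\}}x_{vw}$$

is a sum of slacks of types (f) and (a). Therefore $L(d\cdot[I,T])\ge0$.

On matchings, $d\cdot[I,T]$ is the indicator that $I\subseteq M$ and that no edge of $M$ inside $W$ covers $u$ or $v$. Summing over all such $I$ of size $i$ and all ordered pairs $(u,v)$ gives

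$$L(p_i)\ge0,\qquad\text{where } p_i=\binom ti(2m+1-2t)(2m-2t),\quad 0\le i<m.$$

Newton's forward difference formula gives, for $t=0,\dots,m-1$,

$$\frac1{2m+1-2t}=\sum_{i=0}^{m-1}c_i\binom ti,\qquad c_i=\frac{2^i\,i!}{\prod_{j=0}^{i}(2m+1-2j)}>0.$$

Hence $2m-2t=\sum_ic_ip_i$ for these values of $t$. This identity also holds for $t=m$, where both sides vanish. Applying $L$ gives $L(t)\le m$.

Thus $\mathrm{BZ}'^{\,2n-2}(P)=P_I$, which completes the proof of Theorem 2. ∎

## 5. The exact rank for cliques

*Proof of Theorem 3.* The feasible sets of $FRAC(K_N)$ are the empty set and the singletons. Condition (H1) holds if $2k+3<N$, and (H2) holds if $k+3<N$. Both hold for $1\le k\le\lfloor N/2\rfloor-2$, so Proposition 5 gives the lower bound.

Now let $N\ge6$ and $k=\lfloor N/2\rfloor-1$. Then $k\ge2$ and $k+2\le N\le2k+3$. Every pair of vertices is an obstruction. Every triple is therefore a wall, generated by its three pairs. So every set of at most $k+2\le3k$ vertices is a tier.

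Partition the vertices into $U$ and $T$ with $|U|=k+2$ and $|T|\le k+1$. Then $\beta=[\emptyset,T]$ is an index, and

$$s=\sum_{i\in U}\bar x_i-(k+1)\,[\emptyset,\emptyset,U]$$

is a slack of type (d). At $\emptyset$, both $s$ and $\beta$ equal $1$. At a singleton in $U$ we have $s=0$, and at a singleton in $T$ we have $\beta=0$. So $s\beta=1-\sum_ix_i$ on feasible sets.

By Lemma 7, every point of $\mathrm{BZ}'^k(FRAC(K_N))$ satisfies $\sum_ix_i\le1$. Together with $x\ge0$, this inequality describes the integer hull. ∎

## 6. Comparison with the semidefinite operator

The operator $\mathrm{BZ}'_+$ adds the constraint $Y\succeq0$. Our lower bounds do not apply to it: Au and Tunçel [1, Theorem 14] showed that it reaches the matching polytope of $K_{2n+1}$ in $O(\sqrt n)$ rounds. Their lower bound for BZ′ has the same order, so it left open whether semidefiniteness helps here by more than a constant factor. Theorem 1 shows that it does, since the rank without it is linear in $n$.
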